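# Overlapping substitutions without finite local complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akiyama, Nagai and Zhang proved that the expansion constant of an overlapping substitution is an algebraic integer when its fixed tiling is repetitive and has finite local complexity. We remove both assumptions and allow an arbitrary linear expansion: every eigenvalue of the expansion is an algebraic integer. The proof shows that small deformations of a patch lie in linear families, and deduces that only finitely many kinds of overlap occur. We also remove repetitivity from their theorem on patch frequencies and unique ergodicity, and obtain a power rate of convergence.

## 1. Introduction

Since the discovery of quasicrystals, substitution tilings have served as the standard models of aperiodic order; see [BG]. They are also a rich source of examples in ergodic theory. In both contexts, the spectral properties of a tiling depend on the arithmetic of its expansion map.

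The classical setting is the *stone inflation*. Here finitely many tiles and a linear expansion $\phi$ satisfy
$$\phi T_j=\bigcup_{i=1}^{\kappa}\bigcup_{e\in D_{ij}}(T_i+e),\tag{1.1}$$
where the pieces have disjoint interiors. Akiyama, Nagai and Zhang [ANZ] developed a theory of *overlapping substitutions*, in which (1.1) is dropped and the images of different tiles may share tiles. Their main results assume that the fixed tiling is repetitive, or that it also has finite local complexity (FLC). Yet FLC often fails because tiles slide along fault lines [Ke1, Ke2, FR]. We ask what survives without these assumptions.

The first question concerns frequencies. For a primitive expanding overlapping substitution, [ANZ, Theorems 2.8 and 2.9] give uniform tile frequencies for every fixed tiling, and uniform patch frequencies and unique ergodicity for repetitive ones. We prove the latter for every fixed tiling, with a power saving in the error term (Theorem 2.1). For stone inflations, unique ergodicity without FLC is known [FS, LS], and rates in the self-similar case are given in [ACG, BS].

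The second question is the main one: which expansions can occur? By [ANZ, Theorem 3.1], if $\phi$ is multiplication by $\beta$ and the fixed tiling is repetitive with FLC, then $\beta$ is an algebraic integer. For repetitive FLC stone inflations, the eigenvalues of $\phi$ are algebraic integers satisfying a Perron-type condition. This is due to Lind [Li] on the line, Thurston [Th] for planar similarities, Kenyon and Solomyak [KS] for diagonalizable maps, and Kwapisz [Kw] in general. The usual proof of integrality uses FLC to show that the displacements between tiles generate a finitely generated group. Without FLC, counting tiles in (1.1) gives only the integrality of $|\det\phi|$. With overlaps, even this count is unavailable.

We prove that **every eigenvalue of $\phi$ is an algebraic integer, for every overlapping substitution with a fixed tiling** (Theorem 4.1). We assume neither FLC, repetitivity nor primitivity. The map $\phi$ need not be diagonalizable, and the tiles may be disconnected or have boundaries of positive measure. As far as we know, this is new even for stone inflations. We also determine the possible scalar expansions (Corollary 4.3).

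**Example 1.1.** Let $Q$ be the unit square centred at the origin, let $\phi=3I$, and let $\alpha\in(0,1)$ be irrational. Put $a_{-1}=a_0=0$, $a_1=\alpha$, and
$$\rho(Q)=\{Q+(i,j+a_i)\mid -1\le i\le 1,\ -2\le j\le 1\}.$$
This variant of an example of Kenyon fixes a tiling by vertical columns of squares, and the images of vertically adjacent squares overlap. Neighbouring columns are shifted by $\alpha(3^k+1)/2$ modulo $1$ for every $k$, so FLC fails. Each fault line, however, carries a one-dimensional inflation. Our proof shows that this is the general mechanism: an eigenvalue is either controlled by finitely many displacements, or is inherited by a stone inflation of lower dimension.

The paper is organized as follows. Section 2 gives the definitions, proves the frequency theorem, and states our main tool, Proposition 2.2. Section 3 reduces overlapping substitutions to stone inflations. Section 4 proves the integrality theorem, and Section 5 lists further problems. Proposition 2.2 is proved in the appendix.

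## 2. Overlapping substitutions and their patches

### 2.1. Definitions of tiles, patches and substitutions

A *tile* is a non-empty compact subset of $\mathbb R^d$ that is the closure of its interior, possibly with a label. A *patch* is a set of tiles with disjoint interiors, and its *support* is their union. A *tiling* is a patch with support $\mathbb R^d$. All tiles are translates of prototiles $T_1,\dots,T_\kappa$. The tile $T=T_i+x$ has *type* $i$ and *position* $x(T)=x$.

Let $\phi$ be a linear map whose eigenvalues have modulus greater than $1$. We fix an inner product with $\|\phi^{-1}\|<1$. Balls are open. An *overlapping substitution* assigns a finite patch $\rho(T_i)$ to each prototile, and is extended by
$$\rho(T_i+x)=\rho(T_i)+\phi x,\qquad \rho(P)=\bigcup_{T\in P}\rho(T).$$
The tiles of $\rho(T)$ are the *children* of $T$, and those of $\rho^m(T)$ are its *descendants*. Summing a geometric series gives $r>0$ such that
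$$\operatorname{supp}\rho^m(T)\subset\phi^mB(x(T),r)\qquad(m\ge0).\tag{2.1}$$

As in [ANZ], $\rho$ is *expanding* if $\operatorname{supp}\rho(T_i)\supset\phi T_i$ for all $i$. It is a *stone inflation* if equality holds. In that case $\rho$ maps patches to patches, and each tile of the image has exactly one parent.

We call a tiling $\mathcal T$ *iterable* if every $\rho^m(\mathcal T)$ is a tiling. Fixed tilings are iterable.

### 2.2. Patch frequencies

Write $\partial^tQ$ for the set of points within distance $t$ of $\partial Q$. A sequence of bounded measurable sets $Q_n$ is *van Hove* if $\operatorname{vol}\partial^tQ_n/\operatorname{vol}Q_n\to0$ for all $t$. Orbit closures are taken in the usual local rubber topology, in which they are compact (see [LS]).

**Theorem 2.1.** *Let $\rho$ be expanding, and suppose that for some $k$ every $\rho^k(T_j)$ contains a translate of $T_1$. (This holds if $\rho$ is primitive.) Let $\mathcal T$ be a tiling fixed by a power of $\rho$. Then every finite patch $P$ has a frequency $\operatorname{freq}P$ in $\mathcal T$, attained uniformly over the translates of any van Hove sequence. There is $\delta>0$, independent of $P$, such that*
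$$\operatorname{card}\{x\in B(y,R)\mid P+x\subset\mathcal T\}=\operatorname{freq}P\cdot\operatorname{vol}B(y,R)+O(R^{d-\delta})$$
*as $R\to\infty$, uniformly in $y$. The orbit closure of $\mathcal T$ is uniquely ergodic.*

*Proof.* We use Doeblin's minorization argument. Passing to a power, assume that $\rho(\mathcal T)=\mathcal T$ and $k=1$. Then every ball of some radius $R_0$ contains a tile $T_1+x$ of $\mathcal T$. Choose $B(a,3\eta)\subset T_1$. After passing to a further power, we have $R_0\sum_{j\ge1}\|\phi^{-1}\|^j<\eta$.

Let $F$ be a bounded measurable real function that is *local*: for some $s$, the value $F(z)$ depends only on the tiles of $\mathcal T-z$ meeting $B(0,s)$. Let $\mu_j$ be the uniform probability measure on $\phi^jB(0,R_0)$, and put $F_n=F*\mu_0*\cdots*\mu_{n-1}$. The measure $\mu_0*\cdots*\mu_{n-1}$ is supported in $\phi^nB(0,\eta)$.

Let $T_1+x\in\mathcal T$. For large $n$, the restriction of $F_n$ to $\phi^nB(a+x,\eta)$ depends only on the tiles meeting $\phi^nB(a+x,3\eta)$. Since $\rho$ is expanding, these all belong to $\rho^n(T_1)+\phi^nx$. Hence the mean $m_n$ of $F_n$ over $\phi^nB(a+x,\eta)$ does not depend on $x$.

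The value $F_{n+1}(z)$ is the mean of $F_n$ over $z+\phi^nB(0,R_0)$. One of the sets just considered occupies a proportion $p=(\eta/R_0)^d$ of this region. Thus
$$F_{n+1}(z)\in p\,m_n+(1-p)[\inf F_n,\sup F_n].$$
The intervals $[\inf F_n,\sup F_n]$ are therefore nested and shrink geometrically to a point $m(F)$. Comparing $\int_QF$ with $\int_QF_n$ gives, for every bounded measurable $Q$ and every $n$,
$$\Big|\int_QF-m(F)\operatorname{vol}Q\Big|\le C_F\big((1-p)^n\operatorname{vol}Q+\operatorname{vol}\partial^{\eta\|\phi\|^n}Q\big).\tag{2.2}$$

Take $F$ to be the sum of the normalized indicator functions of the balls $B(x,1)$, over all $x$ with $P+x\subset\mathcal T$. Then $\int_QF$ counts the occurrences in $Q$ up to $O(\operatorname{vol}\partial^2Q)$. So (2.2) gives uniform frequencies. Choosing $\|\phi\|^n$ comparable to $R^{1/2}$ gives the error term.

Finally, consider the functions $\mathcal S\mapsto\sum_{T_i+x\in\mathcal S}\psi(x)$, with $\psi$ continuous and compactly supported. Together with the constants, they generate a dense algebra of continuous functions on the orbit closure. For each $f$ in this algebra, $z\mapsto f(\mathcal T-z)$ is local. By (2.2) its averages converge uniformly to a constant, which proves unique ergodicity. ∎

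### 2.3. Small deformations of a patch

A *step function* is a bounded map $\mathbb R^d\to\mathbb Z$ that is locally constant on a dense open set. The indicator function of a closed set is an example. An identity between step functions *holds on* an open set $W$ if it holds on a dense open subset of $W$. Write $\tau_ug(z)=g(z-u)$.

Let $L$ be a finite-dimensional real vector space. A sequence $v_n\to0$ in $L$ is *generic* if every proper subspace contains only finitely many of its terms. Every sequence tending to $0$ has a subsequence that is generic in some subspace: take a subspace of least dimension containing infinitely many terms. Given linear maps $A_1,\dots,A_K\colon L\to\mathbb R^d$, put
$$W[v]=\{z\mid z-\operatorname{conv}\{A_1v,\dots,A_Kv\}\subset W\}.$$

**Proposition 2.2.** *Let $g_1,\dots,g_K$ be step functions, and put $H(v)=\sum_c\tau_{A_cv}g_c$. If $(v_n)$ is generic in $L$ and $H(v_n)=0$ on an open set $W$ for all large $n$, then $H(v)=0$ on $W[v]$ for every $v\in L$.*

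The proof is given in the appendix. Earlier results of this kind are Kenyon's earthquake theorem in the plane [Ke1] and its recent development for axis-parallel polygonal sets [DGGM].

We apply the proposition as follows. Let $P_n$ be patches that lie in a fixed bounded set and cover $W$. They have boundedly many tiles. Along a subsequence we can therefore write
$$P_n=\{S_c+A_cv_n\mid 1\le c\le K\},\tag{2.3}$$
where $\{S_c\}$ is a patch, $L$ is a subspace of $(\mathbb R^d)^K$, the $A_c$ are the coordinate maps, and $(v_n)$ is generic in $L$. Treating the constant $-1$ as an extra step function with map $A_1$, we obtain
$$\sum_c\tau_{A_cv}1_{S_c}=1\quad\text{on }W[v],\qquad v\in L.\tag{2.4}$$

## 3. Reduction to a stone inflation

Call two tiles *related* if $\rho^m(S)\cap\rho^m(T)\ne\emptyset$ for some $m$. No bound on $m$ is given, so the following finiteness is not automatic. Feng [Fe] proved an analogous statement for iterated function systems whose attractor is an interval.

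**Theorem 3.1.** *Up to translation, only finitely many related pairs occur in iterable tilings.*

*Proof.* By (2.1), the positions of related tiles are less than $2r$ apart. Suppose there are infinitely many pairs. We can then find iterable tilings $\mathcal T_n$ containing a fixed tile at position $0$, together with related tiles of a fixed type at distinct positions.

Let $P_n$ consist of the tiles of $\mathcal T_n$ with $|x(T)|\le4r$, and let $W=B(0,3r)$. By (2.1), the patch $\rho^m(P_n)$ covers $\phi^mW$ for every $m$. Pass to the form (2.3), with indices $1$ and $2$ for the related pair. Then $A_1=0$ and $A_2\neq0$.

Group the indices into classes $C$ with equal maps $A_c$, and call the common map $A_C$. Fix $m$. Let $g_C$ be the sum of the indicator functions of the distinct tiles of $\rho^m(\{S_c\mid c\in C\})$.

If $c$ and $c'$ are in different classes, then $(A_c-A_{c'})v_n$ is non-zero for large $n$ and tends to $0$. A common tile at level $m$ would force this vector into a fixed finite set. So for large $n$, different classes share no tile at level $m$. Hence $\sum_C\tau_{\phi^mA_Cv_n}g_C=1$ on $\phi^mW$ for large $n$, and Proposition 2.2 gives
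$$\sum_C\tau_{\phi^mA_Cv}\,g_C=1\quad\text{on }\phi^m(W[v]),\qquad v\in L.$$

This holds for every $m$, and $L$ does not depend on $m$. Take $v=v_n$, with $n$ so large that $W[v_n]\supset B(0,r)$. The related pair has a common descendant at some level $m$, contained in $\phi^mB(0,r)$. On its interior the sum is at least $2$, a contradiction. ∎

A *digit graph* is a finite directed multigraph with a vector $d_e\in\mathbb R^d$ on each edge $e$. A path $p=e_1\cdots e_n$ has position $x(p)=\sum_k\phi^{n-k}d_{e_k}$. The graph is *separated* if, for some $\varepsilon>0$, distinct paths with the same length and the same endpoints have positions at least $\varepsilon$ apart. The next lemma is essentially due to Lagarias and Wang [LW]; we prove the form we need.

**Lemma 3.2.** *Put $\lambda=|\det\phi|$. Suppose that, for some $c>0$, a separated digit graph has at least $c\lambda^n$ paths of length $n$ for infinitely many $n$. Then $\phi$ is the expansion of a stone inflation, and $\lambda$ is the spectral radius of an irreducible non-negative integer matrix.*

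*Proof.* The positions of paths of length $n$ lie in the image of a fixed ball under $\phi^n$. By separation there are $O(\lambda^n)$ such paths. So the graph has spectral radius $\lambda$. Restrict to a strongly connected component with this spectral radius. Let $X_j$ be the non-empty compact sets satisfying
$$\phi X_j=\bigcup_{e\colon j\to i}(X_i+d_e).$$

At least $c'\lambda^n$ paths of length $n$ leave each vertex $j$. By separation, the union of the sets $\phi^{-n}B(x(p),\varepsilon/2)$ over these paths has volume bounded below. These unions lie in shrinking neighbourhoods of $X_j$, so $\operatorname{vol}X_j>0$. The Perron–Frobenius theorem now forces equality in $\lambda\operatorname{vol}X_j\le\sum_{e\colon j\to i}\operatorname{vol}X_i$. Thus the pieces meet in null sets.

Let $B$ be the unit ball. By continuity of translation in $L^1$,
$$\int_{X_j}\operatorname{vol}\big(B\setminus\phi^n(X_j-y)\big)\,dy=\int_B\operatorname{vol}\big(X_j\setminus(X_j-\phi^{-n}u)\big)\,du\longrightarrow0.$$
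So suitable translates of $\phi^nX_j$ cover $B$ up to a set of vanishing volume. By separation, only boundedly many of their pieces, each a translate of some $X_i$, meet $B$. Passing to a limit, finitely many such translates cover $B$. Hence some $X_i$ has an interior point. By strong connectivity and subdivision, every $X_j$ is the closure of its interior. ∎

**Theorem 3.3.** *If $\rho$ has an iterable tiling $\mathcal T$, then the conclusions of Lemma 3.2 hold for its expansion $\phi$.*

*Proof.* We use neighbourhood types, as Ngai and Wang do in [NW]. By (2.1), the descendants of finitely many fixed tiles of $\mathcal T$ cover $\phi^nB(0,1)$ for all $n$. One of these tiles, $T$, has at least $c\lambda^n$ descendants at level $n$ for infinitely many $n$. Put $P_n=\rho^n(T)$.

Fix an order on the children of each prototile, and order $P_n$ inductively. Assign each tile to its least parent. Compare tiles first by their assigned parents, and then by their rank among the children of that parent.

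For $S\in P_n$, let $N(S)$ be the set of earlier tiles of $P_n$ related to $S$. The *label* of $S$ is the pair $(S,N(S))$ up to translation. By Theorem 3.1 there are finitely many labels.

A child $U$ of $S$ is assigned to $S$ exactly when $U\notin\rho(N(S))$. In that case, $N(U)$ consists of the tiles related to $U$ that either lie in $\rho(N(S))$ or are children of $S$ ranked before $U$. Indeed, every parent of a tile related to $U$ is related to $S$. So the label of $S$ determines the children assigned to it and their labels.

Form a graph on the labels, with an edge carrying $x(U)-\phi x(S)$ for each assigned child. Paths of length $n$ from the label of $T$ correspond bijectively to $P_n$. Distinct paths of equal length from any vertex give distinct tiles of one patch, so the graph is separated. Lemma 3.2 applies. ∎

Under FLC, a reduction to a stone inflation was obtained by Solomyak [So].

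## 4. The eigenvalues of the expansion are algebraic integers

**Theorem 4.1.** *Let $\phi$ be the expansion of a stone inflation, or of an overlapping substitution with an iterable tiling (for example, a fixed tiling). Then every eigenvalue of $\phi$ is an algebraic integer.*

We first describe how boundaries move in a family (2.4). For a closed set $G$ and a point $z$, let $V(G,z)$ be the set of vectors $u$ such that $y\in G\iff y+tu\in G$ for all $y$ near $z$ and all small $t\in\mathbb R$. This is a linear subspace. In some ball about $z$, membership in $G$ depends only on the class modulo $V(G,z)$. If $z\in\partial G$, then $V(G,z)\ne\mathbb R^d$.

**Lemma 4.2.** *Suppose that $\sum_c\tau_{A_cv}1_{S_c}=1$ on an open set $W$ for all small $v\in L$. For a set of indices $I$, put $G(v)=\bigcup_{c\in I}(S_c+A_cv)$ and $G=G(0)$.*

*Then $F=\partial G\cap W$ consists of the points of $W$ lying both in a tile indexed by $I$ and in a tile not indexed by $I$. If $F\ne\emptyset$, there is $z\in F$ such that, whenever $z\in S_c\cap S_{c'}$:*

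1. *$(A_c-A_{c'})L\subset V(G,z)$;*
2. *$G(v)$ coincides with $G+A_cv$ on a fixed neighbourhood of $z$, for all small $v$.*

*Proof.* Define $G'(v)$ and $G'$ using the indices outside $I$. The sets $G$ and $G'$ cover $W$, and within $W$ neither meets the interior of the other. Hence $F=G\cap G'\cap W=\partial G'\cap W$.

Choose $z\in F$ lying in the fewest tiles. Choose a ball $B\subset W$ about $z$ that meets only those tiles. By minimality, each of them contains all of $F\cap B$.

Let $c\in I$ and $c'\notin I$ index two of these tiles. Put $u=(A_c-A_{c'})v$, with $v$ small. For $|t|\le1$, the tiles $S_c+tA_cv$ and $S_{c'}+tA_{c'}v$ have disjoint interiors in $W$. So if $y\in\operatorname{int}S_c$ is near $z$, the segment $y+[-1,1]u$ misses $S_{c'}$. It therefore misses $F$ and stays in $G$. Likewise, such a segment through a point of $\operatorname{int}S_{c'}$ stays in $G'$.

Every point of $F$ near $z$ is a limit of points of both kinds. So $F$ is locally invariant in the direction $u$. Segments in this direction that start off $F$ then stay off $F$, and so $G$ and $G'$ are locally invariant too. This proves (1) for $c\in I$, $c'\notin I$. The other cases follow by subtraction.

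By (1), near $z$ we have $G(v)\subset G+A_cv$ and $G'(v)\subset G'+A_cv$. Since $G(v)\cup G'(v)$ covers $W$, the set $G(v)$ contains $\operatorname{int}G+A_cv$ near $z$. Taking closures gives (2). ∎

*Proof of Theorem 4.1.* By Theorem 3.3, we may assume that $\rho$ is a stone inflation. We use induction on $d$. Let $\gamma$ be an eigenvalue, and choose a non-zero real-linear map $\xi\colon\mathbb R^d\to\mathbb C$ with $\xi\circ\phi=\gamma\xi$. Patches in this proof are arbitrary finite patches of translates of the prototiles.

Let $Z$ be the set of numbers $\xi(x(S)-x(T))$, where $S$ and $T$ belong to a patch covering a ball $B(z,1)$ and both contain $z$.

**Step 1: the case where $Z$ is finite.** This is the classical argument [Th, KS]. Take a patch $P=\rho^n(T_1)$ covering a ball $B(y_0,R+1)$. If $R$ is large, then $B(y_0,R)$ contains two tiles $S$ and $S+y$ of $P$ with $\xi(y)\ne0$.

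For each $m$, the convex set $\phi^mB(y_0,R)$ contains two tiles of $\rho^m(P)$ that differ by $\phi^my$. Its unit neighbourhood is covered by $\rho^m(P)$. Following the tiles along a segment between these two, we see that $\gamma^m\xi(y)$ lies in the group generated by $Z$. Thus $\mathbb Z[\gamma]$ is a finitely generated group, and $\gamma$ is an algebraic integer.

From now on, $Z$ is infinite.

**Step 2: a boundary with an invariant direction.** Choose patches covering $B(0,1)$, each with a pair of tiles containing $0$, that give distinct elements of $Z$. Keep only the tiles meeting $B(0,1)$ and pass to (2.3), with indices $1,2$ for the pair. Then $\xi A_1\neq\xi A_2$ and $0\in S_1\cap S_2$.

By (2.4), Lemma 4.2 applies on $B(0,1/2)$ with $I=\{c\mid\xi A_c=\xi A_1\}$. It gives $z\in\partial G$ with $V(G,z)\not\subset\ker\xi$.

Now consider all triples $(P,G,z)$ such that:

- $G$ is a union of tiles of a patch $P$;
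- $z\in\partial G$ lies in the interior of $\operatorname{supp}P$;
- $V(G,z)\not\subset\ker\xi$.

Choose one for which $V=V(G,z)$ has maximal dimension. Then $0<\dim V<d$; in particular, this case does not arise when $d=1$. By maximality, $V(G,y)=V$ for all $y\in\partial G$ in a small ball $B_0\subset\operatorname{supp}P$ about $z$.

**Step 3: a self-similar boundary point.** Put $G_m=\phi^mG$, a union of tiles of $\rho^m(P)$. A *sample* is a pair $(m,B)$, where $B\subset\phi^mB_0$ is a ball of rational centre and radius meeting $\partial G_m$. A *site* is a pair $(m',y)$ with $y\in\partial G_{m'}$ and $B(y,1)\subset\phi^{m'}B_0$. The sample *occurs* at the site if, for some $t$,
$$B+t\subset B(y,1),\qquad G_{m'}\cap(B+t)=(G_m\cap B)+t.$$

We claim that there is a finite set of samples, one of which occurs at every site. Otherwise, enumerate the samples and choose a site $(m_n,y_n)$ at which none of the first $n$ occurs. Apply (2.3) to the tiles of $\rho^{m_n}(P)-y_n$ meeting $B(0,1)$. We may assume that the tiles coming from $G$ have a fixed set of indices $I$. We may also assume that fixed indices, one in $I$ and one outside $I$, give tiles containing $0$.

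By Lemma 4.2(2), for all large $n$ the sets $G_{m_n}-y_n$ agree, up to translations tending to $0$, on a fixed small ball about a boundary point. A sample taken from one of them thus occurs at all later sites of the subsequence. This contradiction proves the claim.

Suppose that a sample from the finite set occupies a ball $B_j$ at level $m_j$. Choose $y\in B_j\cap\partial G_{m_j}$. Take $m_{j+1}$ so large that $\phi^{m_{j+1}-m_j}B_j$ contains the closed unit ball about $\phi^{m_{j+1}-m_j}y$. The claim gives another occurrence $B_{j+1}$ in that ball. Continuing in this way, we meet the same sample twice, say at $j=a$ and $j=b>a$.

Write $B_b=B_a+t$ and $k=m_b-m_a$. The contraction $\sigma(y)=\phi^{-k}(y+t)$ maps $\overline{B_a}$ into $B_a$. For $y\in B_a$, we have $y\in G_{m_a}\iff\sigma(y)\in G_{m_a}$. So the fixed point of $\sigma$ lies in $B_a\cap\partial G_{m_a}$.

Replace $P,G,V$ by $\rho^{m_a}(P),G_{m_a},\phi^{m_a}V$, and move this fixed point to $0$. Then replace $\rho,\phi,\gamma$ by their $k$-th powers; it suffices to prove that $\gamma^k$ is an algebraic integer. Now, on a small ball $B=B(0,\varepsilon)\subset\operatorname{supp}P$,
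$$y\in G\iff\phi^{-1}y\in G.$$
In particular, $\phi V=V$. Define
$$E=\{y\mid\phi^{-m}y\in G\text{ for all large }m\}.$$
This closed set agrees with $\phi^mG$ on $\phi^mB$, and it satisfies
$$\phi E=E,\qquad E+V=E,\qquad V\subset\partial E,\qquad V(E,y)=V\quad(y\in\partial E).\tag{4.1}$$

**Step 4: finitely many tiles along $V$, up to translation in $V$.** Put $B'=B(0,\varepsilon/2)$, and let $D$ bound the diameters of the tiles. Choose $m_0$ so that $\phi^mB$ contains the $(D+3)$-neighbourhood of $\phi^mB'$ for all $m\ge m_0$.

Let $\mathcal R_m$ be the set of tiles of $\rho^m(P)$ that meet $V\cap\phi^mB'$ and contain a non-empty relatively open subset of $\partial E$.

The tiles of $\mathcal R_m$ cover $V\cap\phi^mB'$. Indeed, the finitely many tiles containing a point of this set cover a neighbourhood of it in $\partial E$, so one of them has relative interior in $\partial E$. Also, by (4.1), the parent of a tile of $\mathcal R_{m+1}$ belongs to $\mathcal R_m$.

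We claim that the tiles of $\bigcup_{m\ge m_0}\mathcal R_m$ form finitely many classes modulo translation by $V$. Otherwise, take tiles $U_n\in\mathcal R_{m_n}$ of one type, with positions distinct modulo $V$. Translate $\rho^{m_n}(P)$ by a vector of $V$ so that $0\in U_n$. This leaves $E$ unchanged.

Apply (2.3) to the tiles meeting $W=B(0,D+3)$, with $U_n=S_1+A_1v_n$. Then $A_1L\not\subset V$. We may assume that the tiles coming from $G$ have a fixed set of indices $I$. For $v=v_n$ we have, on $W$,
$$\sum_c\tau_{A_cv}1_{S_c}=1,\qquad\sum_{c\in I}\tau_{A_cv}1_{S_c}=1_E.\tag{4.2}$$
Apply Proposition 2.2 to both identities, giving $1_E$ the zero map. It follows that (4.2) holds on $B(0,D+2)$ for all small $v\in L$.

Fix a large $n$, and choose an open set $O\subset B(0,D+2)$ with $\emptyset\ne O\cap\partial E\subset U_n$. Apply Lemma 4.2 on $O$ to the tiles $S_c+A_cv_n$. By (4.2), the moving union in that lemma is constantly equal to $E$ on $O$. The point $z$ given by the lemma lies in $U_n$. So Lemma 4.2(2) says that $E$ coincides with $E+A_1v$ near $z$ for all small $v$. Hence $A_1L\subset V(E,z)=V$. This contradiction proves the claim.

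**Step 5: the induced inflation on $V$.** Let $\pi$ be the orthogonal projection onto $V$. We form a digit graph in $V$. Its vertices are the finitely many tiles $U-\pi x(U)$, with $U\in\mathcal R_m$ and $m\ge m_0$. For each vertex $T$ and each child $S\in\rho(T)$ such that $S-\pi x(S)$ is a vertex, draw an edge from $T$ to that vertex, carrying $\pi x(S)$.

Since $\phi V=V$, a path $p$ of length $n$ from $T$ determines a tile of $\rho^n(T)$, namely its terminal vertex translated by $x(p)$. Distinct paths give distinct tiles, because parents are unique. So the graph is separated.

Every tile of $\mathcal R_{m_0+n}$ arises from a tile of $\mathcal R_{m_0}$ and a path of length $n$. Since $\mathcal R_m$ covers $V\cap\phi^mB'$, there are at least $c\,|\det(\phi|_V)|^n$ paths of length $n$. By Lemma 3.2, $\phi|_V$ is the expansion of a stone inflation of $V$.

Finally, $\xi|_V\ne0$, so $\gamma$ is an eigenvalue of $\phi|_V$. As $\dim V<d$, the induction hypothesis completes the proof. ∎

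A *Perron number* is an algebraic integer greater than $1$ that exceeds the moduli of its other conjugates.

**Corollary 4.3.** *Let $d\ge1$ and $\beta>1$. There is an overlapping substitution of $\mathbb R^d$ with expansion $\beta I$ and a fixed tiling if and only if some power of $\beta$ is a Perron number.*

*Proof.* By Theorem 3.3, $\beta^d$ is the spectral radius of an irreducible non-negative integer matrix. If $q$ is the period of this matrix, then $\beta^{dq}$ is a Perron number.

Conversely, let $\beta^q$ be a Perron number. By Lind's theorem [Li], it is the spectral radius of a primitive non-negative integer matrix $N$. The cyclic block matrix with $q$ blocks $I,\dots,I,N$ is irreducible with spectral radius $\beta$. Its positive eigenvector gives a stone inflation of intervals with expansion $\beta$.

Let $b$ be one of these intervals, of length $\ell$. Add two intervals $a_\pm$ of length $\ell/(\beta-1)$, with rules $a_+\to a_+b$ and $a_-\to ba_-$. The patch $a_-a_+$, with its common endpoint at $0$, grows to a fixed tiling of $\mathbb R$. Take the $d$-fold product. ∎

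## 5. Further problems

Theorem 4.1 extends the integrality statement of [KS, Kw], but not their Perron-type condition on the conjugates of individual eigenvalues. We do not know whether some power of $\phi$ must satisfy that condition when FLC fails.

Theorem 3.1 uses the fact that finitely many shapes tile exactly. It would be interesting to know whether it holds for Delone sets satisfying an overlapping inflation equation, when no such tiles are given.

The exponent in Theorem 2.1 is not optimized. One may ask for its best value in terms of the graph constructed in Theorem 3.3.

## 6. Appendix

We now prove Proposition 2.2.

### 6.1. Notation and lemmas

Put $\Delta_u=\tau_u-1$. Suppose that a fixed integer combination of translates of step functions vanishes on $W$ for a convergent sequence of translation vectors. Then it vanishes on $W$ in the limit. To see this, evaluate at a point where all the limiting terms are locally constant.

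We call $H$ *locally null on $W$* if each point of $W$ has a neighbourhood on which $H(v)=0$ for all small $v\in L$.

**Lemma 6.1.** *If $H$ is locally null on $W$, then $H(v)=0$ on $W[v]$ for all $v\in L$.*

*Proof.* Put $y_c=\tau_{A_cv/N}$. The remainder of $X^N$ modulo $\prod_c(X-y_c)$ has the form $\sum_{j<K}q_j(y)X^j$, where $q_j$ is a homogeneous integer polynomial of degree $N-j$. Hence
$$H(v)=\sum_{j<K}q_j(y)H(jv/N).$$
All translations in $q_j(y)$ lie within $O(1/N)$ of $\operatorname{conv}\{A_cv\}$. For $z\in W[v]$, the set $z-\operatorname{conv}\{A_cv\}$ is a compact subset of $W$. For large $N$, every $H(jv/N)$ with $j<K$ vanishes on a fixed neighbourhood of this set. Thus $H(v)=0$ near $z$. ∎

**Lemma 6.2.** *Let $h$ be a step function with $\prod_{k=1}^l\Delta_{u_{k,n}}h=0$ on $B(z_0,R)$ for all $n$. Suppose that $0\ne u_{k,n}\to0$ and $u_{k,n}/|u_{k,n}|\to w_k$. Then $\prod_k\Delta_{t_kw_k}h=0$ on $B(z_0,R/2)$ whenever $\sum_k|t_k|<R/2$.*

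*Proof.* For an integer $m$, the operator $\Delta_{mu}$ is $\Delta_u$ times a signed sum of translations of length at most $|mu|$. Choose integers $m_{k,n}$ with $m_{k,n}u_{k,n}\to t_kw_k$, and pass to the limit. ∎

The next lemma is a local form of the dilation argument of Kari and Szabados [KSz].

**Lemma 6.3.** *Let $h$ be a step function with $|h|\le C$, where $C$ is a positive integer. Let $D=\sum_{i=1}^N\epsilon_i\tau_{s_i}$ with $\epsilon_i=\pm1$, and put $M=(NC)!$. If $Dh=0$ on $B(z_0,R)$ and the $s_i$ are small enough in terms of $N,C,R$, then*
$$\prod_{i=2}^N\Delta_{M(s_i-s_1)}h=0\quad\text{on }B(z_0,R/2).$$

*Proof.* Put $D_m=\sum_i\epsilon_i\tau_{ms_i}$. For a prime $p>NC$, we have $D_{mp}\equiv D_m^p\pmod p$ and $|D_{mp}h|<p$. So $D_mh=0$ on a ball implies $D_{mp}h=0$ on a slightly smaller ball. All prime factors of $1+jM$ exceed $NC$. Hence $D_{1+jM}h=0$ on $B(z_0,3R/4)$ for $0\le j<N$.

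Write $\prod_{i\ge2}(X-\tau_{Ms_i})=\sum_jb_jX^j$. Then
$$\sum_jb_jD_{1+jM}=\epsilon_1\tau_{s_1}\prod_{i\ge2}(\tau_{Ms_1}-\tau_{Ms_i}).$$
Up to a sign and a small translation, this is the required operator. ∎

### 6.2. Proof

Fix $L$, the maps $A_c$ and the generic sequence $(v_n)$. We prove the following for each subspace $V\subset\mathbb R^d$, for all step functions $g_c$ and all open sets $W$.

**Claim.** *Suppose that $H(v_n)=0$ on $W$ for large $n$. Suppose also that each point of $W$ has a neighbourhood on which $\Delta_uH(v)=0$ for all small $u\in V$ and $v\in L$. Then $H$ is locally null on $W$.*

The case $V=0$, together with Lemma 6.1, gives Proposition 2.2. We use downward induction on $\dim V$.

Fix $z_0\in W$. Below, "near $z_0$" means on a ball about $z_0$, for all sufficiently small values of the parameters. The ball and the bounds on the parameters are decreased finitely many times, but never depend on the parameters.

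Divide the indices into blocks $I_1,\dots,I_q$, putting $c$ and $c'$ together when $(A_c-A_{c'})L\subset V$. For each block, let $\chi_b$ be one of its maps $A_c$, and put $H_b(v)=\sum_{c\in I_b}\tau_{A_cv}g_c$.

Choose $a\in L$ such that $(A_c-A_{c'})a\notin V$ whenever $c,c'$ lie in different blocks. For small $t>0$, put $y_c=\tau_{tA_ca}$ and
$$R_t=\prod(y_c-y_{c'}),$$
where the product is over pairs $c<c'$ in different blocks.

**(I) Separating the blocks.** The resultant of $\prod_{c\in I_b}(X-y_c)$ and $\prod_{c\notin I_b}(X-y_c)$ divides $R_t$. Bézout's identity for the resultant therefore gives a polynomial $\sum_j\theta_j(y)X^j$, with integer coefficients independent of $t$, that equals $R_t$ at $X=y_c$ for $c\in I_b$ and vanishes at the other $y_c$. Thus
$$R_tH_b(v)=\sum_j\theta_j(y)H(v+jta).$$
So $R_tH_b(v)$ is invariant near $z_0$ under small translations in $V$.

**(II) Each block moves rigidly.** Fix an integer $C\ge1$ bounding $\sum_c\sup|R_tg_c|$ for all $t$, and put $N=K(2C+1)$. For $c\in I_b$, let $u_c=(A_c-\chi_b)v/N\in V$. For $0\le j\le N$, put
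$$f_j=\sum_{c\in I_b}\tau_{ju_c}R_tg_c=\tau_{-j\chi_bv/N}R_tH_b(jv/N).$$
This sequence satisfies the linear recurrence with characteristic polynomial $\prod_{c\in I_b}(X-\tau_{u_c})$. By (I), we may replace each $\tau_{u_c}$ by $1$ near $z_0$.

Hence, for $z$ in a dense open subset of a ball about $z_0$, the sequence $f_j(z)$ is a polynomial in $j$ of degree less than $K$. Its $N+1$ values are integers in $[-C,C]$, so it takes some value at least $K$ times. It is therefore constant, and $f_N=f_0$. Writing $h_b=R_tH_b(0)$, we obtain
$$R_tH(v)=\sum_{b=1}^q\tau_{\chi_bv}h_b\quad\text{near }z_0.\tag{6.1}$$
The $h_b$ are bounded by $C$ and are $V$-invariant near $z_0$. So in (6.1) we may replace each $\chi_b$ by its composition with the orthogonal projection onto $V^\perp$. The resulting maps, still denoted $\chi_b$, are distinct.

**(III) Elimination.** By genericity, the vectors $\chi_1v_n,\dots,\chi_qv_n$ are distinct for large $n$. Given a large $n_1$, choose $n_1<\dots<n_q$ so that, for each $j$, the distances between the vectors $\chi_bv_{n_j}$ exceed $2\sum_{i>j}\max_b|\chi_bv_{n_i}|$. Then the vectors
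$$s_\sigma=\sum_j\chi_{\sigma(j)}v_{n_j}\in V^\perp$$
are distinct for distinct permutations $\sigma$ of $\{1,\dots,q\}$.

The left side of (6.1) vanishes near $z_0$ for $v=v_{n_1},\dots,v_{n_q}$. Multiplying this linear system by its adjugate shows that the determinant $\sum_\sigma\operatorname{sgn}(\sigma)\tau_{s_\sigma}$ annihilates every $h_b$ near $z_0$. By Lemma 6.3, so does $\prod_{\sigma\ne\mathrm{id}}\Delta_{M(s_\sigma-s_{\mathrm{id}})}$.

Let $n_1\to\infty$ along a sequence for which the directions of the $s_\sigma-s_{\mathrm{id}}$ converge to unit vectors $w_\sigma\in V^\perp$. These vectors do not depend on $t$ or $b$. Lemma 6.2 and (6.1) give
$$R_t\prod_{\sigma\neq\mathrm{id}}\Delta_{t_\sigma w_\sigma}H(v)=0\quad\text{near }z_0.$$
Up to a translation, $R_t$ is a product of the differences $\Delta_{t(A_c-A_{c'})a}$, whose directions are not in $V$. Apply Lemma 6.2 again as $t\to0$. We obtain $w_1,\dots,w_l\notin V$ such that
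$$\Delta_{t_1w_1}\cdots\Delta_{t_lw_l}H(v)=0\quad\text{near }z_0.\tag{6.2}$$
If $V=\mathbb R^d$, then $q=1$ and all these products are empty. Thus $l=0$, which starts the induction.

**(IV) Removing the factors.** Suppose that $l\ge1$, and fix small $t_2,\dots,t_l$. The function
$$H'=\Delta_{t_2w_2}\cdots\Delta_{t_lw_l}H$$
has the same form as $H$, with new step functions in place of the $g_c$. There is a ball $W_0$ about $z_0$, independent of $t_2,\dots,t_l$, on which $H'$ satisfies the hypotheses of the Claim for $V+\mathbb Rw_1$.

By induction, $H'$ is locally null on $W_0$. By Lemma 6.1, $H'(v)=0$ on $W_0[v]$, a set independent of $t_2,\dots,t_l$. So (6.2) holds with its first factor removed. After $l$ such steps we get $H(v)=0$ near $z_0$. This proves the Claim and Proposition 2.2. ∎
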